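\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}

\title{\bf An isoperimetric proof of the sharp smoothing estimate\\
for the logarithmic fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp local $L^1-L^\infty$ estimate of Topping and
Yin for the equation $\partial_t u=\Delta\log u$, that is, for two-dimensional
Ricci flow. By the isoperimetric inequality, the area by which a solution exceeds
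a hyperbolic flow obeys a differential inequality in one space variable. A single
explicit barrier then shows that this excess area vanishes. No existence theory,
potential or elliptic estimate is needed, and the bound comes out in a stronger,
closed form.
\end{abstract}

\section{Introduction}

\begin{thm}[Topping--Yin {\cite[Theorem 1.1]{TY}}]
\label{mainthm}
Let $B\subset\R^2$ be the open unit disc, and let $u:B\times[0,T)\to(0,\infty)$
be a smooth solution of
\begin{equation}
\label{LFDE}
\partial_t u=\Delta\log u
\end{equation}
with $u_0:=u(0)\in L^1(B)$. If $\de>0$, $k\geq0$ and $t\in[0,T)$ satisfy
$4\pi t\geq(1+\de)\|(u_0-k)_+\|_{L^1(B)}$, then
$$\sup_{B_{1/2}}u(t)\leq C(\de)\,(t+k).$$
\end{thm}

Nothing is assumed about $u$ near $\partial B$ at positive times. The waiting time
cannot be avoided: rescaled cigar solitons show that $4\pi$ cannot be replaced by
a larger number \cite[Remark 1.7]{TY}. The theorem yields the $L^p-L^\infty$
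estimates for $p>1$ \cite[Section 4]{TY}, and it supplies the upper bounds needed
to start the Ricci flow from a nonatomic measure \cite[Section 2.1]{TYmeasure}.
The purpose of this note is to prove it more simply.

The full strength of the result appears in its geometric form. Equation
\eqref{LFDE} says that $u\,|dx|^2$ is a Ricci flow. The hyperbolic metric on $B$
is $h\,|dx|^2$, where
\begin{equation}
\label{hyp}
h(x)=\frac{4}{(1-|x|^2)^2},\qquad\text{so that}\qquad \Delta\log h=2h.
\end{equation}
Thus $(2t+\al)h$ solves \eqref{LFDE}, and these are the flows against which $u$
is measured.

\begin{thm}[Topping--Yin {\cite[Theorem 1.3]{TY}}]
\label{strongthm}
Let $u:B\times[0,T)\to(0,\infty)$ be a smooth solution of \eqref{LFDE}, let
$\al\geq0$, and assume that $m:=\|(u_0-\al h)_+\|_{L^1(B)}$ is finite. If $\de>0$
and $t\in[0,T)$ satisfy $4\pi t\geq(1+\de)m$, then
$$\sup_B\frac{u(t)}{h}\leq 2t+C(\de)\,(\al+m).$$
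\end{thm}

Our argument leads directly to one inequality that contains both theorems.

\begin{thm}
\label{explicitthm}
Let $u$, $\al$ and $m$ be as in Theorem \ref{strongthm}. For every $t\in(0,T)$
with $4\pi t>m$,
\begin{equation}
\label{explicit}
u(t)\leq \exp\left(\frac{10\,m}{4\pi t-m}\right)(2t+\al)\,h
\qquad\text{throughout }B.
\end{equation}
\end{thm}

Let us deduce Theorems \ref{mainthm} and \ref{strongthm}. Both are trivial when
$t=0$, so suppose that $t>0$ and $4\pi t\geq(1+\de)m$. The exponent
$s:=10m/(4\pi t-m)$ then satisfies $s\leq10/\de$ and $ts\leq(1+1/\de)m$. Since
$e^s\leq1+se^s$, we have
$$e^s(2t+\al)\leq 2t+e^s(\al+2ts)\leq 2t+2(1+1/\de)e^{10/\de}(\al+m),$$
which gives Theorem \ref{strongthm}. For Theorem \ref{mainthm}, take $\al=k/4$ as
in \cite{TY}. Then $m\leq\|(u_0-k)_+\|_{L^1(B)}$ because $h\geq4$. On $B_{1/2}$
we have $h\leq64/9$, so \eqref{explicit} gives $u(t)\leq15e^{10/\de}(t+k)$ there.

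\begin{rmk}
Besides making $C(\de)$ explicit, \eqref{explicit} has a prefactor that tends to
$1$ as $m/t\to0$. It therefore reduces to the exact comparison
$u(t)\leq(2t+\al)h$ when $m=0$. We have not tried to optimise the number $10$.
\end{rmk}

\begin{rmk}
The only earlier proof of Theorem \ref{strongthm} known to us is the original
one, which localises ideas of Guedj and Zeriahi \cite{GZ}. It first replaces $u$
by a larger complete flow, using the existence, uniqueness and curvature theory
of instantaneously complete Ricci flows. It then constructs a potential, proves a
Harnack inequality by a noncompact maximum principle, and obtains an $L^p$ bound
from the Brezis--Merle inequality. Finally it restarts the construction and uses
Calder\'on--Zygmund theory to reach $L^\infty$. None of these steps occurs below.
Apart from calculus (including Sard's theorem and the coarea formula), we use
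only the classical isoperimetric inequality $L^2\geq4\pi A$, whose constant is
the $4\pi$ of the waiting time.
\end{rmk}

\section{Proof of the main theorem}

We prove Theorem \ref{explicitthm} by comparing $u$ with all the flows $(2t+k)h$
at once, and treating the area by which $u$ exceeds them as a function of $k$
and $t$.

The level set computation that controls this function is the standard one of
symmetrisation theory; see Talenti \cite{Talenti} for elliptic equations, and
Bandle \cite{Bandle} and Mossino--Rakotoson \cite{MR} for parabolic ones.
V\'azquez \cite{Vazquez} uses symmetrisation systematically to derive smoothing
estimates for nonlinear diffusion on $\R^n$, including the logarithmic case, and
Muratori and Volzone \cite{MV} study the underlying comparison principle on model
manifolds. In Ricci flow, Andrews and Bryan \cite{AB} compared the isoperimetric
profile of the evolving metric with an explicit barrier, and Bryan \cite{Bryan}
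phrased that argument in terms of viscosity solutions. What we add is the use of
the hyperbolic flows as levels, which makes the computation local, together with
a barrier that detects the sharp waiting time.

\subsection{Reduction to a closed disc}

It is enough to prove the following.

\begin{prop}
\label{keyprop}
Let $u:\overline B\times[0,t_0]\to(0,\infty)$ be a smooth solution of
\eqref{LFDE}, and let $\al,m>0$ satisfy
$\|(u_0-\al h)_+\|_{L^1(B)}\leq m<4\pi t_0$. Then $u(t_0)\leq(2t_0+k_0)h$ on $B$,
where $k_0>\al$ is defined by
\begin{equation}
\label{k0}
\log\frac{2t_0+k_0}{2t_0+\al}=\frac{10\,m}{4\pi t_0-m}.
\end{equation}
\end{prop}

Indeed, in the setting of Theorem \ref{explicitthm}, fix $t_0<T$ with
$4\pi t_0>m$. For $\rho\in(0,1)$, the function $u^\rho(x,t):=\rho^2u(\rho x,t)$
solves \eqref{LFDE} and is smooth on $\overline B\times[0,t_0]$. Since
$h(x)\geq\rho^2h(\rho x)$, a change of variables gives
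$\|(u^\rho(0)-\al h)_+\|_{L^1(B)}\leq m$. Apply the proposition to $u^\rho$ with
$\al+\eta$ and $m+\eta$, for small $\eta>0$. Letting $\eta\downarrow0$ and
$\rho\uparrow1$ gives \eqref{explicit} at time $t_0$.

From now on we work in the setting of Proposition \ref{keyprop}.

\subsection{The excess area and its differential inequality}

On the strip $S:=[\al,\infty)\times[0,t_0]$, define the \emph{excess area}
$$M(k,t):=\int_B\big(u(t)-(2t+k)h\big)_+\,dx.$$
The integrand vanishes outside the fixed compact set
$\{\al h\leq\max u\}\subset B$, and it vanishes identically when $4k\geq\max u$.
Hence $M$ is continuous and has compact support in $S$. The proposition asserts
that $M(k_0,t_0)=0$.

The function $M$ need not be twice differentiable, so we state its differential
inequality for smooth test functions. Subscripts $k$, $t$ and, later, $\si$
denote partial derivatives.

\begin{lemma}
\label{lem:excess}
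We have $M\leq m$ on $S$. Moreover, let $\phi:S\to\R$ be smooth, and suppose that
$M-\phi$ attains its maximum over $S$ at a point where $k>\al$, $t>0$ and $M>0$.
Then at that point $\phi_k<0$ and
\begin{equation}
\label{ineq}
4\pi(-\phi_k)\leq(2t_0+k)(-\phi_t)\,\phi_{kk}.
\end{equation}
\end{lemma}

\subsection{Comparison with a barrier}

\begin{lemma}
\label{lem:barrier}
There is a smooth function $\phi:S\to[0,\infty)$ such that
\begin{enumerate}
\item[\rm(a)] $\phi=m$ wherever $k=\al$ or $t=0$;
\item[\rm(b)] inequality \eqref{ineq} fails at every point where $\phi_k<0$;
\item[\rm(c)] $\phi(k_0,t_0)=0$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section \ref{proofs}. They combine as follows.

\begin{proof}[Proof of Proposition \ref{keyprop}]
Take $\phi$ from Lemma \ref{lem:barrier}, and suppose that $M>\phi$ somewhere.
Since $M$ has compact support and $\phi\geq0$, the function $M-\phi$ attains a
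positive maximum, at a point where $M>0$. By (a) and the bound $M\leq m$, this
point has $k>\al$ and $t>0$. Lemma \ref{lem:excess} now contradicts (b).
Therefore $M\leq\phi$ on $S$, and (c) gives $M(k_0,t_0)=0$.
\end{proof}

\section{Proofs of lemmas}
\label{proofs}

We need the isoperimetric inequality of the hyperbolic plane, for which see
\cite[Section 4]{Osserman}.

\begin{thm}
A smooth simple closed curve of length $L$ in the hyperbolic plane encloses an
area $A$ satisfying $4\pi A+A^2\leq L^2$.
\end{thm}

We discard the term $A^2$. A relatively compact open set with smooth boundary is
covered by the discs that its boundary curves enclose. If it has area $A$, and
these curves have lengths $L_i$, it follows that
\begin{equation}
\label{iso}
4\pi A\leq\sum L_i^2\leq\Big(\sum L_i\Big)^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:excess}]
In this proof the area $d\mu=h\,dx$, the arclength $d\ell$, the gradient and its
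norm, and the Laplacian $\Delta_h=h^{-1}\Delta$ are all hyperbolic. Set
$q:=u/h-2t$. By \eqref{LFDE} and \eqref{hyp},
\begin{equation}
\label{qeq}
q_t=\Delta_h\log(2t+q).
\end{equation}
For $(k,t)\in S$, the sets $\{q(t)\geq k\}$ all lie in the compact set
$\{\al h\leq\max u\}$, which justifies each use of dominated convergence below.
Define
$$A(k,t):=\mu\{q(t)>k\},\qquad F(k,t):=-\int_{\{q(t)>k\}}q_t\,d\mu.$$
Both are right-continuous in $k$. We have $M=\int_B(q-k)_+\,d\mu$, so Fubini's
theorem gives
\begin{equation}
\label{MAF}
M(k,t)=\int_k^\infty A(k',t)\,dk'
\qquad\text{and}\qquad
M(k,t)=M(k,0)-\int_0^tF(k,t')\,dt'.
\end{equation}

\emph{Regular levels.} Fix $t$. By Sard's theorem, almost every $k>\al$ is a
regular value of $q(t)$. For such $k$, the set $\{q>k\}$ has smooth (possibly
empty) boundary $\{q=k\}$, with outward normal $-\nabla q/|\nabla q|$. The
divergence theorem applied to \eqref{qeq}, and the coarea formula, give
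$$F=\frac{1}{2t+k}\int_{\{q=k\}}|\nabla q|\,d\ell,
\qquad
-A_k=\int_{\{q=k\}}\frac{d\ell}{|\nabla q|}.$$
By \eqref{iso} and the Cauchy--Schwarz inequality, at every regular value
\begin{equation}
\label{key}
4\pi A\leq\Big(\int_{\{q=k\}}d\ell\Big)^2\leq(2t_0+k)\,F\,(-A_k).
\end{equation}
We also see that $F\geq0$ at regular values, and hence on all of $S$ by
right-continuity. So \eqref{MAF} gives $M(k,t)\leq M(\al,0)\leq m$.

\emph{The maximum point.} Let $(k_*,t_*)$ be the point in the statement. We fix
$t=t_*$, and evaluate all derivatives of $\phi$ at $(k_*,t_*)$. The left and
right $k$-derivatives of $M$ there are $-\mu\{q\geq k_*\}$ and $-\mu\{q>k_*\}$,
so maximality gives
$$\mu\{q\geq k_*\}\leq-\phi_k\leq\mu\{q>k_*\}.$$
Thus $A(k_*)=-\phi_k$, and this is positive because $M(k_*)>0$. Also the level
set $\{q=k_*\}$ is null, so we may differentiate $M$ in $t$ under the integral
sign to get $M_t=-F$ at $(k_*,t_*)$ (from the left, if $t_*=t_0$). Since $t_*>0$,
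maximality gives $F(k_*)\leq-\phi_t$.

Let $c>\phi_{kk}$. We claim that there are regular values $k_i\downarrow k_*$
with $-A_k(k_i)\leq c$. If not, then $-A_k>c$ almost everywhere on some interval
$(k_*,k_*+\eta)$. Because $A$ is nonincreasing, this implies
$A(k_*+r)\leq A(k_*)-cr$ for $0<r<\eta$. Integrating with \eqref{MAF}, we find
$$M(k_*+r)-M(k_*)\geq\phi_k\,r+\tfrac12cr^2>\phi(k_*+r)-\phi(k_*)$$
for small $r>0$. This contradicts maximality and proves the claim. In particular
$c\geq0$.

Now apply \eqref{key} at $k_i$ and let $i\to\infty$. By right-continuity,
$$4\pi(-\phi_k)=4\pi A(k_*)\leq(2t_0+k_*)F(k_*)\,c\leq(2t_0+k_*)(-\phi_t)\,c.$$
Letting $c\downarrow\phi_{kk}$ gives \eqref{ineq}.
\end{proof}

The barrier is modelled on a point mass, which \eqref{LFDE} drains at rate $4\pi$
\cite{VazquezPoint}. It is the function $(m-4\pi t\theta)_+$ with its corner
rounded off, where $\theta$ increases from $0$ at $k=\al$ towards $1$ as
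$k\to\infty$.

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Write $\tau:=4\pi t_0>m$, and set
$$\si:=\log\frac{2t_0+k}{2t_0+\al}\geq0,\qquad
\theta:=\frac{\si}{\si+5}\in[0,1),\qquad
\ep:=\frac m2\Big(1-\frac m\tau\Big)\in(0,m).$$
Let $\ga:\R\to[0,\infty)$ be smooth, with
$$\ga(z)=z_+\ \text{ for }|z|\geq\ep,\qquad 0\leq\ga'\leq1,\qquad
0\leq\ga''\leq1/\ep.$$
(Convolve $z_+$ with a smooth even probability density that is supported in
$[-\ep,\ep]$ and bounded by $1/\ep$.) Define
$$\phi:=\ga(m-\xi),\qquad\text{where}\quad\xi:=4\pi t\theta\in[0,\tau].$$

If $k=\al$ or $t=0$, then $\xi=0$, which gives (a).

At $(k_0,t_0)$ we have $\si=10m/(\tau-m)$ by \eqref{k0}, so $\theta=2m/(\tau+m)$
and
$$\xi-m=\frac{m(\tau-m)}{\tau+m}\geq\frac{m(\tau-m)}{2\tau}=\ep.$$
This gives (c).

For (b), note that $\partial_\si=(2t_0+k)\partial_k$. After multiplication by
$2t_0+k$, inequality \eqref{ineq} therefore reads
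\begin{equation}
\label{ineqsigma}
4\pi(-\phi_\si)\leq(-\phi_t)(\phi_{\si\si}-\phi_\si).
\end{equation}
Using $\theta_\si=\frac15(1-\theta)^2$ and
$\theta_{\si\si}=-\frac25(1-\theta)\theta_\si$, we compute
$$-\phi_t=4\pi\theta\ga',\qquad
-\phi_\si=4\pi t\theta_\si\ga',\qquad
\phi_{\si\si}=4\pi t\theta_\si\,\frac{1-\theta}{5}
\Big(2\ga'+4\pi t(1-\theta)\ga''\Big),$$
where $\ga'$ and $\ga''$ are evaluated at $m-\xi$. Hence
\begin{equation}
\label{bracket}
(-\phi_t)(\phi_{\si\si}-\phi_\si)=4\pi(-\phi_\si)
\left[\theta\ga'+\frac{1-\theta}{5}\Big(2\theta\ga'+\xi(1-\theta)\ga''\Big)\right].
\end{equation}
The function $g(y):=y(1-y/\tau)$ is $1$-Lipschitz on $[0,\tau]$, and $g(m)=2\ep$.
Wherever $\ga''\neq0$ we have $|\xi-m|\leq\ep$, and since $\theta\geq\xi/\tau$,
$$\xi(1-\theta)\leq g(\xi)\leq g(m)+\ep=3\ep.$$
Thus $\xi(1-\theta)\ga''\leq3$ everywhere. As $2\theta\ga'<2$, the square bracket
in \eqref{bracket} is strictly less than $\theta+\frac{1-\theta}{5}(2+3)=1$. So
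\eqref{ineqsigma} fails wherever $\phi_\si<0$, which is (b).
\end{proof}

\end{document}
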